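\documentclass[aps,prl,preprint]{revtex4}

\usepackage{bm}
\usepackage{amsmath}
\begin{document}

\title{Rigorous bound on the Curie temperature from the conductivity:
(Ga,Mn)As and other diluted ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Curie temperature of diluted magnetic semiconductors grows with their
conductivity, but the evidence comes from measurements and from approximate
calculations for individual alloys. We prove an inequality between the two
quantities for the standard two-step model, with exact configurational
averaging and exact statistical mechanics. A saturated ferromagnet with $n$
moments per unit volume, placed at random on an fcc lattice, obeys
$k_BT_c\le 10.9\,n^{-1/3}(\hbar/2\pi e^2)\int\sigma(\varepsilon)d\varepsilon$,
where $\sigma(\varepsilon)$ is the ground-state conductivity at photon energy
$\varepsilon$. This holds for any strength of disorder, exchange coupling and
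Coulomb interaction. For independent, fully polarized carriers with exchange
splitting $\Delta$, the integrand acquires the factor
$\Delta/(\Delta+\varepsilon)$. A simple cubic example shows that this weight
is optimal at every frequency up to a constant factor, and that no general
bound in terms of the dc conductivity alone exists.
\end{abstract}

\maketitle

In diluted magnetic semiconductors (DMS) the same carriers transport charge
and couple the local moments. Reviews of the subject can be found in
Ref.~\onlinecite{review}. In (Ga,Mn)As, annealing raises the Curie
temperature $T_c$ almost linearly with the conductivity \cite{edmonds}.
Kudrnovsk\'y, Bouzerar and Turek \cite{kbt} reproduced this trend from a
single first-principles Hamiltonian and attributed it to Mn interstitials.
They treated disorder in the coherent potential approximation (CPA) and spin
fluctuations in a local random-phase approximation (RPA). Their result is
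numerical, concerns three stages of annealing of one alloy, and excludes
localized carriers.

Later model calculations \cite{bb} and infrared measurements \cite{chapler}
connected $T_c$ of (Ga,Mn)As with the optical conductivity. In
double-exchange systems the optical weight is known to set the scale of the
spin stiffness and, in dynamical mean-field theory, of $T_c$ \cite{millis}.
The stiffness of random alloys has been compared numerically with $T_c$ and
has been written as a transport coefficient \cite{turek}. The closest
predecessor of our result is the limit on $T_c$ proposed by Schliemann
{\it et al.} \cite{schliemann}, a rough estimate based on noninteracting spin
waves with a Debye cutoff. For superconductors, Hazra, Verma and Randeria
\cite{hvr} bounded $T_c$ by the optical weight. Their argument needs the
Kosterlitz-Thouless jump and is thus confined to two dimensions, and
heuristic bounds based on the zero-temperature stiffness can fail by an
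arbitrary factor \cite{hofmann}. We know of no rigorous bound on the Curie
temperature of a three-dimensional random alloy in terms of its
conductivity.

Here we prove such a bound for the two-step model used in
Ref.~\onlinecite{kbt} and in other first-principles studies of DMS
\cite{twostep}, without the CPA or the RPA. First, we bound the exact $T_c$
by the second moment of the exchange integrals times the mean distance
between the moments. This length arises from the random dilution, and no
cutoff is introduced. Second, we bound the second moment by the conductivity
of the same Hamiltonian. We then show that the resulting linear relation is
the best of its kind up to a numerical factor.

We begin with the model. Magnetically active atoms occupy the sites of a
cubic Bravais lattice independently with probability $x$. The volume per site
is $v$, the nearest-neighbor distance is $d$, and $n=x/v$. In a cubic sample
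of volume $V=Nv$ with open boundaries the carriers are described by
\begin{equation}
H=\sum_{a<b}K_{ab}+U-\sum_i\sum_{\alpha\in i}\Delta_\alpha\,
{\bf e}_i\cdot{\bf s}_\alpha .
\label{ham}
\end{equation}
The indices $a,b$ run over all atomic sites, including anions and
interstitials, and $K_{ab}$ is the spin-independent hopping between $a$ and
$b$, bounded and of finite range. The unit vector ${\bf e}_i$ is the
direction of the $i$th active moment. The operator ${\bf s}_\alpha$ is the
carrier spin in orbital $\alpha$, and $0\le\Delta_\alpha\le\Delta$. The term
$U$ contains the potentials of all defects and, if desired, Coulomb
interactions. We require only that it commute with the charge and the total
carrier spin of each site. As antisites and magnetically inactive Mn pairs
are thus treated as spin-independent scatterers. Spin-orbit coupling is
neglected, as in Ref.~\onlinecite{kbt}.

Let $|0\rangle$ be the ground state, assumed nondegenerate, when all
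${\bf e}_i$ point along $z$. Tilting the moments by angles $\theta_i$ about
the $y$ axis changes its energy by
\begin{equation}
\delta E=\frac12\sum_{i<j}J_{ij}(\theta_i-\theta_j)^2+O(\theta^4).
\label{defJ}
\end{equation}
This form follows from rotational invariance and defines the exchange
integrals \cite{lie}, with each pair counted once. We put $J_{ij}=0$ unless
both sites carry a moment. Denoting the exact configurational average by a
bar, we set
$J_V({\bf R})=(x^2N)^{-1}\sum_i\overline{J_{i,i+{\bf R}}}$.
We assume that these averages have a bulk limit $J({\bf R})$ with
\begin{equation}
\sum_{\bf R}R^2|J({\bf R})|<\infty,\qquad
\sum_{\bf R}R^2|J_V({\bf R})-J({\bf R})|\to0 .
\label{conv}
\end{equation}
Sums over ${\bf R}$ always omit the origin.

The second step of the model is the classical Heisenberg Hamiltonian
\begin{equation}
{\cal H}=-\sum_{i<j}J({\bf R}_i-{\bf R}_j)\,{\bf e}_i\cdot{\bf e}_j
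\label{heis}
\end{equation}
on the randomly occupied sites. We take it on periodic cubes, with the
couplings summed over periodic images. We define $T_c$ as the lowest
temperature above which
$\chi=N^{-1}\overline{\langle|\sum_i{\bf e}_i|^2\rangle}$ stays bounded as
$N\to\infty$. Long-range ferromagnetic order is impossible above this
temperature. We also need the second moments
\begin{equation}
\rho=\frac{nx}{6}\sum_{\bf R}R^2J({\bf R}),\qquad
\rho_-=\frac{nx}{6}\sum_{J({\bf R})<0}R^2|J({\bf R})| .
\label{rho}
\end{equation}
The first is the bare spin stiffness and the second is the magnitude of its
antiferromagnetic part.

We call the ferromagnet saturated if $\rho_-=0$. For $x<1$ this is exactly
the condition that the aligned state, from which the $J_{ij}$ were computed,
is a ground state of Eq.~(\ref{heis}) for almost every configuration. Indeed,
if some $J({\bf R})<0$, then a pair at separation ${\bf R}$ surrounded by a
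wide empty region occurs with probability one. Reversing one of its moments
lowers the energy. The converse is immediate.

The conductivity of the aligned state at photon energy
$\varepsilon=\hbar\omega$ is given by the Kubo formula
\begin{equation}
\sigma(\varepsilon)=\frac{\pi e^2}{\hbar V}\sum_{m\ne0}\varepsilon_m
|\langle m|X|0\rangle|^2\,\delta(\varepsilon-\varepsilon_m),
\label{kubo}
\end{equation}
averaged over configurations and over the three axes. Here $\varepsilon_m$
are the excitation energies, and $X=\sum_aX_a\hat n_a$, where $X_a$ is a
Cartesian coordinate of site $a$ and $\hat n_a$ is its carrier number. We
define
\begin{equation}
W=\liminf_{V\to\infty}\frac{\hbar}{2\pi e^2}\int_0^\infty
\sigma(\varepsilon)\,w(\varepsilon)\,d\varepsilon .
\label{W}
\end{equation}
Because the sample is open, the integral includes any Drude weight. Two
weights will be used:
(a) $w=1$, for any Hamiltonian (\ref{ham});
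(b) $w=\Delta/(\Delta+\varepsilon)$, for independent and fully polarized
carriers, meaning that every occupied level lies below the whole
minority-spin spectrum. Case (b) describes a half-metallic valence band in
the hole picture. Our main result is that in both cases
\begin{equation}
k_BT_c\le C\,n^{-1/3}\,(W+2\rho_-),\qquad
C=5\left(\frac{\pi}{2}\right)^{4/3}\left(1+\frac{s^2}{d^2}\right),
\label{main}
\end{equation}
where $s^2$ is the mean square radius of the Wigner-Seitz cell. For the fcc
lattice $s^2/d^2=3/16$ and $C<10.9$. For the simple cubic lattice
$s^2/d^2=1/4$ and $C<11.5$. For a saturated ferromagnet the right-hand side
contains only the density of moments and the conductivity.

We first treat the Curie temperature and show that
\begin{equation}
k_BT_c\le C\,n^{-1/3}\tilde\rho,\qquad
\tilde\rho=\rho+2\rho_-=\frac{nx}{6}\sum_{\bf R}R^2|J({\bf R})| .
\label{stiff}
\end{equation}
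Three published inequalities are needed. They hold on any finite set of
sites, with dimensionless pair couplings $A_{kl}$.
(i) For plane rotors with weight
$\exp[\sum_{k<l}A_{kl}\cos(\phi_k-\phi_l)]$, one has
$|\langle\cos(\phi_i-\phi_j)\rangle_A|\le
\langle\cos(\phi_i-\phi_j)\rangle_{A'}$ whenever $|A_{kl}|\le A'_{kl}$
\cite{ginibre}.
(ii) For $A_{kl}\ge0$, the rotor correlation is at most the correlation of
Ising spins with couplings $A_{kl}/2$ \cite{as}.
(iii) The correlation of Ising spins $i$ and $j$ with couplings
$A_{kl}\ge0$ is at most the sum, over self-avoiding walks from $i$ to $j$,
of the product of $\tanh A_{kl}$ along the walk \cite{fisher}.

Fix the occupied sites and condition on all components $e_i^z$. The azimuthal
angles then form a rotor model whose couplings are bounded in modulus by
$|J|/k_BT$. By isotropy, $\langle{\bf e}_i\cdot{\bf e}_j\rangle$ is $3/2$
times the correlation of the transverse components. With
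$y({\bf R})=|J({\bf R})|/2k_BT$, the three inequalities give
\begin{equation}
|\langle{\bf e}_i\cdot{\bf e}_j\rangle|\le\frac32
\sum_{\gamma:\,i\to j}\ \prod_{(kl)\in\gamma}
\tanh y({\bf R}_k-{\bf R}_l),
\end{equation}
where $\gamma$ runs over self-avoiding walks on occupied sites. A walk of $m$
steps visits $m+1$ distinct sites and so is present with probability
$x^{m+1}$. Averaging, and then dropping self-avoidance, we obtain
\begin{equation}
\chi\le\frac{3x}{2}\sum_{m\ge0}b^m,\qquad
b=x\sum_{\bf R}\tanh y({\bf R}).
\label{b}
\end{equation}
Summing the couplings over periodic images does not spoil this estimate,
because $\tanh$ is increasing and subadditive on the positive axis. Hence
$\chi$ is bounded whenever $b<1$.

It remains to bound $b$ for arbitrary couplings of given second moment.
Strong bonds at short distance contribute little, since $\tanh y$ saturates
and few close pairs exist. Bonds at long distance are limited by the second
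moment. Both effects are contained in the inequality
\begin{equation}
\tanh y\le u^2y+f(u),\qquad
f(u)=\sqrt{1-u^2}-u^2\,{\rm arcosh}\frac1u ,
\label{leg}
\end{equation}
valid for $y\ge0$ and $u>0$, with $f(u)=0$ for $u\ge1$. To verify it, note
that $\tanh y-u^2y$ is largest at $\cosh y=1/u$ if $u<1$, and at $y=0$
otherwise. An integration by parts in the second term of $f$ gives
\begin{equation}
\int_0^1u^2f(u)\,du=\frac{\pi}{16}
-\frac15\int_0^1\frac{u^4\,du}{\sqrt{1-u^2}}
=\frac{\pi}{16}-\frac{3\pi}{80}=\frac{\pi}{40}.
\end{equation}
Extend $y$ to a function $y({\bf r})$ that is constant on each Wigner-Seitz
cell and zero on the central one. The cells are centrally symmetric and
$R\ge d$, so
\begin{equation}
n\int r^2y({\bf r})\,d^3r=x\sum_{\bf R}(R^2+s^2)\,y({\bf R})
\le\left(1+\frac{s^2}{d^2}\right)\frac{3\tilde\rho}{nk_BT}.
\end{equation}
Also $b=n\int\tanh y({\bf r})\,d^3r$. Using Eq.~(\ref{leg}) with $u=r/r_0$,
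we find for any length $r_0$
\begin{equation}
b\le\frac{\pi^2}{10}\,nr_0^3
+\left(1+\frac{s^2}{d^2}\right)\frac{3\tilde\rho}{nr_0^2k_BT}.
\end{equation}
Choose $nr_0^3=4/\pi^2$. The first term is then $2/5$, and the second is
below $3/5$ when $k_BT>Cn^{-1/3}\tilde\rho$. This proves Eq.~(\ref{stiff}).
For comparison, the spin-wave estimate of Ref.~\onlinecite{schliemann} reads
$k_BT_c\approx5.1\,n^{-1/3}\rho$ for classical spins. In the present model
it thus becomes a theorem for saturated ferromagnets, at the cost of a factor
of about two.

We turn to the conductivity and show that $\rho\le W$. In case (a) this is
the familiar argument that bounds a stiffness by the diamagnetic response
\cite{millis,hvr}. Assign arbitrary angles $\theta_a$ to the nonmagnetic
sites too, and rotate the carrier spins on each site by $\theta_a$ about the
$y$ axis. The exchange term returns to its aligned form and $U$ is
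unchanged. Each $K_{ab}$ becomes $K_{ab}\cos[(\theta_a-\theta_b)/2]$ plus a
spin-flip term. The latter has zero expectation value in $|0\rangle$, which
is an eigenstate of the total $s^z$. The variational principle, with
$|0\rangle$ as the trial state in the rotated frame, gives at second order
\begin{equation}
\sum_{i<j}J_{ij}(\theta_i-\theta_j)^2\le
-\frac14\sum_{a<b}\langle K_{ab}\rangle(\theta_a-\theta_b)^2 .
\label{ward}
\end{equation}
For $\theta_a=X_a$ the right-hand side is
\begin{equation}
\frac14\langle[X,[H,X]]\rangle
=\frac12\sum_m\varepsilon_m|\langle m|X|0\rangle|^2 .
\label{fsum}
\end{equation}
Divide by $V$ and average over axes and configurations. By
Eq.~(\ref{conv}) the left-hand side of Eq.~(\ref{ward}) tends to $\rho$, and
Eqs.~(\ref{kubo}) and (\ref{W}) give $\rho\le W$ with $w=1$.

In case (b) we keep the spin-flip term. Let $h_\uparrow$ and
$h_\downarrow=h_\uparrow+\hat\Delta$ be the one-particle Hamiltonians, where
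$\hat\Delta=\sum_i\hat\Delta_i$ is the diagonal matrix of the
$\Delta_\alpha$. Let $|k\rangle$ and $E_k$ be the eigenstates and eigenvalues
of $h_\uparrow$, and put $\varepsilon_{lk}=E_l-E_k$. For $\theta_a=qX_a$ the
spin-flip term is $qs^yP$ to first order in $q$, where $P=i[X,h_\uparrow]$.
Here we used $[X,\hat\Delta]=0$. Second-order perturbation theory in $q$ then
gives the identity
\begin{equation}
\sum_{i<j}J_{ij}(X_i-X_j)^2=
\frac12\sum_{k\,{\rm occ}}\Big[\sum_{l\,{\rm empty}}
\varepsilon_{lk}|X_{lk}|^2
-\langle k|P(h_\downarrow-E_k)^{-1}P|k\rangle\Big].
\label{ident}
\end{equation}
In a diluted alloy $\hat\Delta$ is random and does not commute with
$h_\uparrow$. The last term therefore involves minority-spin states that the
conductivity does not probe. They can be eliminated by the operator
inequality
\begin{equation}
0<h_\downarrow-E_k\le h_\uparrow+\Delta-E_k ,
\end{equation}
which holds for every occupied $k$. Inversion reverses the order of positive
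operators, and $|P_{lk}|=|\varepsilon_{lk}X_{lk}|$. Therefore
\begin{equation}
\langle k|P(h_\downarrow-E_k)^{-1}P|k\rangle\ge
\sum_l\frac{\varepsilon_{lk}^2|X_{lk}|^2}{\Delta+\varepsilon_{lk}} .
\end{equation}
All denominators are positive, so the terms with occupied $l$ may be dropped.
This yields, for each configuration,
\begin{equation}
\sum_{i<j}J_{ij}(X_i-X_j)^2\le\frac12
\sum_{k\,{\rm occ}}\sum_{l\,{\rm empty}}\varepsilon_{lk}|X_{lk}|^2\,
\frac{\Delta}{\Delta+\varepsilon_{lk}} .
\label{cut}
\end{equation}
Averaging as before gives $\rho\le W$ with $w=\Delta/(\Delta+\varepsilon)$.
Together with Eq.~(\ref{stiff}), this completes the proof of
Eq.~(\ref{main}). Related upper bounds on the stiffness of clean saturated
ferromagnets, expressed through band geometry, are given in
Ref.~\onlinecite{kang}.

In case (b) the assumption (\ref{conv}) is automatic if the minority-spin gap
is bounded below uniformly in the sample size and the configuration. Direct
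perturbation theory in the $\theta_i$ gives
$J_{ij}=\frac12{\rm Re}\sum_{k\,{\rm occ}}
\langle k|\hat\Delta_i(h_\downarrow-E_k)^{-1}\hat\Delta_j|k\rangle$.
The resolvent decays exponentially at energies separated from the spectrum
\cite{ct}, and the sum over $k$ is bounded by the Cauchy-Schwarz inequality.
Thus $J_{ij}$ decays exponentially with uniform constants, and
Eq.~(\ref{conv}) holds along a subsequence of sample sizes.

For oscillating exchange integrals the term $\rho_-$ can be removed at the
price of a larger prefactor. Suppose that the hopping is confined to one
family of bonds, such as nearest neighbors, that are equivalent under the
cubic symmetry of the alloy. Suppose also that the aligned state is stable on
average, that is,
$\Lambda({\bf q})=\sum_{\bf R}J({\bf R})(1-\cos{\bf q}\cdot{\bf R})\ge0$ for
all ${\bf q}$. Then, with $w=1$,
\begin{equation}
k_BT_c\le\frac{v\,q_{\max}^2}{3x^2}\,W,
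\label{signed}
\end{equation}
where $q_{\max}$ is the largest wave number in the Brillouin zone. To see
this, add the inequalities (\ref{ward}) for
$\theta_a=\cos{\bf q}\cdot{\bf R}_a$ and $\theta_a=\sin{\bf q}\cdot{\bf R}_a$.
The average of $-\langle K_{ab}\rangle$ is the same for all bond directions,
and it is nonnegative by Eq.~(\ref{fsum}). Using $2(1-\cos z)\le z^2$ we get
$x^2\Lambda({\bf q})/v\le Wq^2$.

Now write the Boltzmann weight of Eq.~(\ref{heis}), up to a constant, as
$\exp(-\frac12\sum_{ij}M_{ij}{\bf e}_i\cdot{\bf e}_j)$. Here $M$ is the
restriction to the occupied sites of the matrix with eigenvalues
$\Lambda({\bf q})/k_BT$, so its spectrum lies between $0$ and
$\max\Lambda/k_BT$. Bauerschmidt and Bodineau \cite{lsi} proved that, if the
width of the spectrum of $M$ is less than 3, this measure obeys a logarithmic
Sobolev inequality with a constant depending only on that width. The implied
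Poincar\'e inequality, applied to the components of $\sum_i{\bf e}_i$, bounds
$\chi$. Hence $k_BT_c\le\max\Lambda/3$, which proves Eq.~(\ref{signed}).

We next ask how far Eq.~(\ref{main}) can be improved. Take a simple cubic
lattice of spacing $d$ with $x=1$. Give each site six orbitals with splitting
$\Delta$, one for each bond. Couple the two orbitals of a bond by a hopping
$t$, and put one carrier on each bond. This is an instance of case (b). If
the two moments of a bond enclose an angle $\theta$, the lowest level of the
bond is
\begin{equation}
E(\theta)=-\left[\Delta^2/4+t^2+\Delta t\cos(\theta/2)\right]^{1/2}.
\end{equation}
The only exchange integral is therefore $J=\Delta t/[4(\Delta+2t)]$, between
nearest neighbors. The conductivity is a single line at $\varepsilon=2t$,
with $|X_{lk}|=d/2$ for each bond along the field. It follows that
$W=J/d=\rho$, so Eq.~(\ref{cut}) is an equality. The nearest-neighbor
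classical Heisenberg model on this lattice has long-range order for
$k_BT<J/(3G_0)$, where
$G_0=(2\pi)^{-3}\int d^3k\,[2\sum_\mu(1-\cos k_\mu)]^{-1}=0.2527\ldots$
\cite{fss}. Thus
\begin{equation}
k_BT_c\ge1.31\,n^{-1/3}W
\label{lower}
\end{equation}
for all $t$ and $\Delta$.

The line can be placed at any frequency. Suppose, then, that $Cw(\varepsilon)$
in Eq.~(\ref{main}) is replaced by another function $g(\varepsilon)$ and that
the bound remains valid in case (b). Equation~(\ref{lower}) forces
$g(\varepsilon)\ge1.31\,\Delta/(\Delta+\varepsilon)$ for every
$\varepsilon>0$. Letting $\Delta\to\infty$ forces $g\ge1.31$ in case (a). On
the simple cubic lattice, no bound of this form valid for all $x$ can gain as
much as a factor of nine at any frequency.

The same example is an insulator with $T_c>0$. Let us add a nonmagnetic
metallic band that does not hybridize with the bond orbitals and has its
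Fermi level in their gap. The dc conductivity is then set by this band alone,
while $T_c$ is set by $t$ and $\Delta$ alone. So the dc conductivity gives no
general upper or lower bound on $T_c$. It does give one if the shape of the
spectrum is restricted. In case (b), let $B$ be the majority bandwidth and
suppose that the bulk conductivity nowhere exceeds $\sigma_{\max}$. For a
saturated ferromagnet, Eq.~(\ref{main}) then gives
\begin{equation}
k_BT_c\le C\,n^{-1/3}\,\frac{\hbar\sigma_{\max}}{2\pi e^2}\,
\Delta\ln\left(1+\frac{B}{\Delta}\right).
\label{dc}
\end{equation}
If the spectrum peaks at zero frequency, this ceiling is linear in the
residual conductivity.

For (Ga,Mn)As the constant can be lowered by applying Eq.~(\ref{leg})
directly to the lattice sum in Eq.~(\ref{b}). With $u^2=R^2/3d^2$, only the
first two fcc shells have $f\ne0$, and
$12f(\sqrt{1/3})+6f(\sqrt{2/3})<6.05$. Hence
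$b\le6.05x+\tilde\rho/(nd^2k_BT)$. Since $nd^2=2x/a_0$, where $a_0$ is the
cubic lattice constant, we obtain for $x<0.16$
\begin{equation}
k_BT_c\le\frac{a_0\,(W+2\rho_-)}{2x(1-6.05x)} .
\label{fcc}
\end{equation}
The three samples of Ref.~\onlinecite{kbt} have active concentrations
$x=0.035$, $0.049$ and $0.060$, and $a_0=0.565$~nm. If they are saturated,
their $T_c$ cannot exceed $7.8$, $6.3$ and $5.7$~K, respectively, per
eV\,$\Omega^{-1}$cm$^{-1}$ of $\int\sigma w\,d\varepsilon$.

It is useful to write the total weight as $W=\hbar^2p/4m^*$, with hole
density $p$ and optical mass $m^*$. The best annealed sample has
$p\approx1.25$~nm$^{-3}$, and its ceiling is about
$2\times10^3\,(m_e/m^*)$~K. Saturated ferromagnetism persisting to 300~K at
this composition therefore requires $m^*<7m_e$, however strong the exchange
coupling is. For $m^*\approx m_e$ the ceiling lies more than ten times above
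the observed $T_c$. It is thus restrictive for narrow impurity bands, but it
neither predicts $T_c$ of a given sample nor identifies the compensating
defect.

Three conclusions follow:
(i) the exact Curie temperature of a saturated diluted ferromagnet in the
two-step model is bounded linearly by the integrated conductivity, whatever
the compensating defects and whether or not the carriers are localized;
(ii) for independent, fully polarized carriers, absorption above the exchange
splitting counts only with the weight $\Delta/(\Delta+\varepsilon)$, and this
frequency dependence cannot be improved in general;
(iii) the observed linear dependence on the dc conductivity is a property of
particular families of samples and is not a general law.

In summary, we have derived a rigorous relation between the Curie temperature
and the conductivity of randomly diluted ferromagnets, with explicit
constants. It refers to the Heisenberg model with configurationally averaged
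exchange integrals. We have not proved it for the thermodynamics of
Eq.~(\ref{ham}) itself or in the presence of spin-orbit coupling, and the
matching lower bound (\ref{lower}) has been shown only for $x=1$.

\end{document}
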